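\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\so}{\mathcal{O}}
\newcommand{\mbar}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{A quantum Lefschetz formula in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Lefschetz hyperplane theorem is extended, as a closed formula, to all genera and to vanishing cohomology. Let $Y\in|L|$ be a smooth hypersurface in a smooth projective variety $X$ of dimension $n\ge5$ with $2K_X+(n-2)L$ ample. One explicit differential operator carries the Euler-twisted descendant potential of $X$ to the descendant potential of $Y$. For $L$ ample and $2K_X+(n-2)L$ nef, which includes Calabi--Yau threefolds in Fano fourfolds, the formula holds with finitely many constants in each genus. If both bundles are only nef, the theory of $X$ need not determine that of $Y$.
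\end{abstract}

\maketitle

\emph{Notation.}
\begin{list}{$\bullet$}{}
\item $X$ is a smooth complex projective variety of dimension $n\ge3$, and $H=H^*(X,\cc)$. The degree $|\alpha|$ of a class is half its real degree. Koszul signs are understood. The class of the diagonal is $\Delta_X=\sum\phi_i\otimes\phi^i$.
\item $L$ is a line bundle on $X$ and $D=c_1(L)$. The zero locus $\iota:Y\hookrightarrow X$ of a transverse section has dimension $m=n-1$.
\item If $L$ is ample, $V=\ker\iota_*\subset H^m(Y)$, with pairing $(v,v')=\int_Yvv'$. The Lefschetz theorems give $H^*(Y)=\iota^*H\oplus V$ and $V\cdot\iota^*H^{>0}=0$. If $L$ is not ample, $V=0$.
\item $\beta\in H_2(X,\mathbb Z)$ is effective or zero, and $\deg\beta$ is its degree for a fixed polarization. Invariants of $Y$ in class $\beta$ are summed over the classes which map to $\beta$.
\item For a line bundle $M$ on the target, $e_w(M)$ is the equivariant Euler class of $R\pi_*f^*M$ on the space of stable maps, where $\cc^*$ scales $M$ with weight $w$. The Hodge bundle is $\mathbb E$.
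\item $\mu$ is an invertible parameter and $x=D+\mu$.
\item $t(z)=\sum t_az^a$ and $v(z)=\sum v_az^a$, with $t_a\in H$ and $v_a\in V$, are the descendant variables. Put $\check v(u)=\sum v_au^a/a!$. The derivative with respect to $t$ in the direction $\gamma(z)\in H[[z]]$ is $\p_\gamma$.
\end{list}

\section{Introduction}

\subsection{Statement of the main results}
The descendant potential of $Y$ and the twisted descendant potential of $X$ are
\begin{align*}
F_Y&=\sum\frac{\hbar^{g-1}Q^\beta}{N!}\int_{[\mbar_{g,N}(Y,\beta)]^{\vir}}\prod_{j=1}^N\ev_j^*(\iota^*t+v)(\psi_j),\\
F^L&=\sum\frac{\hbar^{g-1}Q^\beta}{N!}\int_{[\mbar_{g,N}(X,\beta)]^{\vir}}e_\mu(L)\prod_{j=1}^N\ev_j^*t(\psi_j).
\end{align*}
The sums run over stable $(g,N,\beta)$. The quantum Riemann--Roch theorem \cite{CG} expresses $F^L$ explicitly through the untwisted potential of $X$. In positive genus $F^L$ has poles at $\mu=0$.

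For $r=1,2$ define operators with values in $H/H^{>2}$ by
\begin{equation}\label{e:A}
A_r=1-\frac rx\,t\Bigl(\frac xr\Bigr)+\frac{r\hbar}{x^2}\sum_i\phi^i\,\p_{\phi_i/(x/r+z)} .
\end{equation}
The fraction is expanded in powers of $z$. Write $A_r^0$ for the component in $H^0$. These operators multiply by coordinates along classes of degree $\le1$, and differentiate along classes of degree $\ge n-1$. All their components therefore commute. Put
\begin{align*}
\K_1&=\frac1{24}\int_X\kappa\,\log A_1,\qquad \kappa=c_n(T_X)-x\,c_{n-1}(T_X-L),\\
\K_V&=\frac1{2\hbar}\int_0^{-\mu\log A_1^0}\bigl(\check v(u),\check v(u)\bigr)\,du .
\end{align*}
Call a pair $(h,\beta)$ \emph{critical} if
\[
h\ge2,\qquad d:=D\cdot\beta\le2h-2,\qquad(1-h)(m-3)+(c_1(X)-D)\cdot\beta=0 .
\]
For such a pair put $s=2h-2-d$ and
\[
\K_{h,\beta}=\hbar^{h-1}Q^\beta\,(A_1^0)^{-d-2s}(A_2^0)^{s}\exp\Bigl(-\mu\int_\beta\log A_1\Bigr).
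\]
With one indeterminate $c_{h,\beta}$ for each critical pair, define $G$ by
\begin{equation}\label{e:G}
\exp G=\exp\Bigl(\K_1+\K_V+\sum c_{h,\beta}\K_{h,\beta}\Bigr)\exp F^L .
\end{equation}

\begin{theorem}\label{t:1}
Assume one of the following.
\begin{enumerate}
\item[(a)] $n\ge5$ and $2K_X+(n-2)L$ is ample.
\item[(b)] $n\ge4$, $L$ is ample and $2K_X+(n-2)L$ is nef.
\end{enumerate}
Then every coefficient of $G$ is a polynomial in $\mu$, and there is a unique choice of numbers $c_{h,\beta}$ for which $G|_{\mu=0}=F_Y$. In case \textup{(a)} there is no critical pair, so that
\[
F_Y=\lim_{\mu\to0}\log\Bigl(\exp(\K_1+\K_V)\exp F^L\Bigr).
\]
In case \textup{(b)} there are finitely many critical pairs in each genus.
\end{theorem}

Case (a) does not require $L$ to be convex. If $L$ is ample, $F_Y$ contains every descendant invariant of $Y$. In low genus no condition on $K_X$ is needed.

\begin{theorem}\label{t:2}
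Suppose that $D\cdot\beta>2g_0-2$ for all effective $\beta\ne0$, and that $g_0\le1$ or $n\ge5$. Then
$F_Y|_{v=0}=\lim_{\mu\to0}\log(\exp\K_1\,\exp F^L)$ in genus at most $g_0$.
\end{theorem}

For $g_0=0$ the operator has no effect. Together with \cite{CG}, this is the theorem of Lee \cite{L} for a hypersurface. For $g_0=1$ it applies to every ample hypersurface. Here is the Calabi--Yau case.

Let $X$ be Fano and $L=-K_X$. Put $J_0=1$ and $J_\beta=\ev_*\bigl([\mbar_{0,1}(X,\beta)]^{\vir}/z(z-\psi)\bigr)$ for $\beta\neq0$. Define scalar series $I_0,\tau_0$ and an $H^2$-valued series $\tau_2$ by
\[
I(z):=\sum_\beta q^\beta J_\beta\prod_{k=1}^{D\cdot\beta}(x+kz)=I_0\Bigl(1+\frac{\mu\tau_0+\tau_2}z+O(z^{-2})\Bigr).
\]

\begin{corollary}\label{c:1}
Under the mirror transformation $Q^\beta=q^\beta e^{\tau_2\cdot\beta}$, the genus one part of $F_Y-F^L$ at $t=v=0$ equals
\[
\frac1{24}\Bigl((\chi(Y)-\chi(X))\log I_0+\chi(X)\,\tau_0-\int_Xc_{n-1}(T_X-L)\,\tau_2\Bigr).
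\]
\end{corollary}

For the quintic in degree one, this correction is $7570/24$. Schubert calculus gives $-1820/24$ for the twisted invariant. The sum is the known value $2875/12$.

In neither part of Theorem~\ref{t:1} can ``ample'' be replaced by ``nef'', and no other formula can repair this.

\begin{theorem}\label{t:3}
For every $n\ge4$ there are deformation equivalent pairs $(X,L)$ and $(X',L')$ of dimension $n$ with the following properties. On each, the line bundle is globally generated, and $2K+(n-2)L$ and $-K-L$ are nef. There are smooth connected $Y\in|L|$ and $Y'\in|L'|$ whose unmarked genus one invariants differ.
\end{theorem}

\begin{remark}
Theorem~\ref{t:1} covers every smooth anticanonical divisor in a Fano manifold of dimension $\ge4$, with no constants in dimension $\geq5$. If $M$ is ample, then $K_X+(n+1)M$ is nef by Mori's theorem. So it also covers $L=M^k$ on \emph{any} $X$ when $k\ge5$ and $n\ge4$, or when $k\ge3$ and $n\ge8$. For $L$ ample the formula returns the whole potential of $Y$, so it can be iterated along a chain of ample hypersurfaces.
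\end{remark}

\begin{remark}
One would like to know whether the theory of $X$ determines that of $Y$ in all genera. Theorem~\ref{t:3} shows that it does not under the convexity and non-negativity hypotheses of \cite{L}. For ample $Y$ we fall short of a complete answer. We do not compute the constants $c_{h,\beta}$. When $2K_X+(n-2)L$ is not nef, we obtain only Theorem~\ref{t:2}.
\end{remark}

\subsection{Relation to earlier work}
In genus zero, the theorem of \cite{L} was extended by Coates and Givental \cite{CG}; its geometric input is \cite{KKP}. Genus one mirror formulas for Calabi--Yau hypersurfaces and complete intersections in projective space were proved by Zinger \cite{Z} and by Kim and Lho \cite{KL}. For complete intersections in projective space, Hu \cite{Hu} studied vanishing classes in genus zero. Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ} gave an algorithm for them in all genera.

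For general $X$ and higher genus, the closest results are those of Fan and Lee. In \cite{FL1} they obtain a recursion, not a closed formula, for the ambient invariants with $D\cdot\beta>2g-2$. In \cite[Remark 1.2]{FL2} they allow $\ell$ vanishing classes when $D\cdot\beta>2g-2+\ell$. Their master space and their lifting of vanishing classes are used below, and the first half of Proposition~\ref{p:1} is their relation.

The shape of $\K_1$ and $\K_{h,\beta}$ was suggested by the logarithmic gauged linear sigma model. For the quintic, Guo, Janda and Ruan \cite{GJR1,GJR2} write the invariants as twisted invariants corrected by ``effective'' vertices. Chen, Janda and Ruan \cite{CJR} construct these vertices for general complete intersections and prove vanishing and finiteness results for them. They announce a graph formula for ambient insertions; we know of no published proof of it. We use none of that theory. Instead we show that the explicit series $G$ solves a deformation of the Fan--Lee recursion, with the correct initial values.

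\section{Operators on descendant potentials}

\subsection{The graph expansion}\label{ss:graph}
Give the coordinates of $t,v$ weight $1$, $\hbar$ weight $2$, and $Q^\beta$ weight $3\deg\beta$. All terms of $F^L$ have positive weight, and $A_r-1$ and the operators $\K$ raise weight. In each weight, our series involve only finitely many coordinates of $t$ along classes of degree $\ge n-1$. So \eqref{e:A} and \eqref{e:G} are well defined.

Expanding \eqref{e:G} writes $G$ as a sum over connected graphs. The \emph{ordinary} vertices are Taylor coefficients of $F^L$. The \emph{special} vertices are Taylor coefficients of the operators $\K$ in the variables $A_r-1$. A half-edge at a special vertex is of one of two kinds. It may be a leg, with value $-\frac rxt(\frac xr)$. Or it may belong to a \emph{special edge}, which inserts
\begin{equation}\label{e:edge}
\frac{r\,\phi_i}{x^2(x/r+\psi)}
\end{equation}
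at an ordinary vertex and $\phi^i$ at the special one.

A \emph{correlator of type $(g,\beta,\ell)$} of a series is a Taylor coefficient of its $\hbar^{g-1}Q^\beta$ term, with $\ell$ insertions from $V$ and any number from $H$. Finitely many graphs contribute to each correlator of $G$.

\subsection{Universal equations}
Put $\bq(z)=t(z)-z$. For $\alpha\in H$ and $j\ge1$ let
\begin{align*}
P_0(\alpha)&=\p_{\alpha(\bq(z)-t_0)/z}+\frac1{2\hbar}\int_Xx\,\alpha\,t_0^2,\\
P_j(\alpha)&=\p_{\alpha z^{2j-1}\bq(z)}-\frac\hbar2\sum_{k+l=2j-2}(-1)^k\sum_i\p_{x^{-1}\alpha\phi_iz^k}\,\p_{\phi^iz^l}.
\end{align*}
Up to sign, these are Givental's quantizations of $\alpha z^{2j-1}$ for the pairing $\int_Xx\,\alpha\alpha'$. Comparing the coefficients of each $t_a$ and of each derivative gives
\begin{equation}\label{e:comm}
[P_j(\alpha),A_r]=\alpha\,(x/r)^{2j-1}A_r\qquad(j\ge0).
\end{equation}
Set
\[
\delta(g,\beta,\ell)=(1-g)(m-3)+(c_1(X)-D)\cdot\beta-\ell\Bigl(\frac m2-1\Bigr).
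\]

\begin{lemma}\label{l:1}
The series $G$ and $F_Y$ have the following properties.
\begin{enumerate}
\item A correlator of type $(g,\beta,\ell)$ with insertions $\psi^{a_i}\alpha_i$ and $\psi^{b_j}v_j$ is $\mu^p$ times a polynomial in the $c_{h,\beta}$, where
\[
p=\sum(a_i+|\alpha_i|-1)+\sum b_j-\delta(g,\beta,\ell).
\]
\item The string equation holds, as does its analogue for $\alpha\in H^1$. That is, an insertion $\alpha\in H^0\oplus H^1$ may be removed, at the cost of replacing in turn each other insertion $\psi^a\gamma$ by $\psi^{a-1}\alpha\gamma$.
\item At $v=0$ the divisor and dilaton equations hold.
\end{enumerate}
In \textup{(2)} and \textup{(3)} the type left after the removal is assumed stable.
\end{lemma}

\begin{proof}
All this is standard for $F_Y$ and $F^L$. Give $\mu$, $z$, $t(z)$ and $v(z)$ degree $1$, give $\hbar$ degree $3-m$, and give $Q^\beta$ degree $(c_1(X)-D)\cdot\beta$. Then $F^L$, $A_r$ and all the $\K$ have degree $0$. This proves (1).

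For $\alpha\in H^{\le2}$ let $S_\alpha$ be the sum of $P_0(\alpha)$ and the derivation $Q^\beta\mapsto(\int_\beta\alpha)Q^\beta$. Odd classes are given an odd coefficient. The equations for $F^L$ say that $S_\alpha\exp F^L$ is a constant multiple of $\exp F^L$. By \eqref{e:comm}, $[S_\alpha,\log A_r]=r\alpha/x$. Hence $[S_\alpha,\K_1]$ is a constant.

Next, $[S_\alpha,\K_{h,\beta}]=0$. For $\alpha=1$ the three factors contribute $(-d-2s)/\mu$, $2s/\mu$ and $d/\mu$. For $\alpha\in H^2$ the exponential cancels the contribution of $Q^\beta$. For $\alpha\in H^1$ no factor contributes, and $S_\alpha$ also commutes with $\K_V$. Finally,
\[
[S_1,\K_V]=-\frac1{2\hbar}\bigl(\check v(u),\check v(u)\bigr)\Big|_{u=-\mu\log A_1^0}.
\]
The remaining part of the string operator is $\sum v_{a+1}\p/\p v_a+(v_0,v_0)/2\hbar$. Its first term differentiates the integrand of $\K_V$ in $u$. So this part cancels the commutator above. This proves (2) and the divisor equation.

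The dilaton operator $\mathcal D=\p_{\bq}+2\hbar\p_\hbar$ satisfies $[\mathcal D,A_r]=A_r$. So $[\mathcal D,\K_1]$ is a constant, and $[\mathcal D,\K_{h,\beta}]=(2h-2-d-s)\K_{h,\beta}=0$.
\end{proof}

\section{Localization on two master spaces}

Introduce a second parameter $\lambda$, and put
\[
\nu=\mu-\lambda,\qquad y=D+\nu=x-\lambda .
\]
Unless stated otherwise, we expand in $\lambda^{-1}$ with $\mu$ fixed. For questions of convergence, $\lambda^{-1}$ has weight $2$.

\subsection{Twisting by the normal bundle}
We use \cite[Theorem 1]{CG} in the following form. Twist $F^L$ further by the class
\[
\frac{\lambda^{1-g}\,\nu^{D\cdot\beta+1-g}}{e_\lambda(\so)\,e_\nu(L)}=1+O(\lambda^{-1}).
\]
Up to an additive constant, the result is $\log(U\exp F^L)$. Here $U$ is the operator $\exp\sum_{j\ge0}P_j(\alpha_j)$ followed by the substitution $\bq\mapsto(\nu/y)^{1/2}\bq$, where
\[
\alpha_0\in D^2\nu^{-1}\mathbb Q[D/\nu],\qquad\alpha_j\in\mathbb Q\cdot(y^{1-2j}+\lambda^{1-2j})\quad(j\ge1).
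\]
The same statement holds for the potential of $Y$, with $\mu=0$ and with the pairing and diagonal of $Y$ in the definition of $P_j$.

For $j\ge1$ the class $\alpha_j$ is divisible by $y+\lambda=x$. Therefore \emph{the coefficients of $U$ have no pole at $\mu=0$}. By \eqref{e:comm},
\begin{equation}\label{e:conj}
UA_rU^{-1}=\gamma_rA_r',\qquad\gamma_r=(\nu/y)^{1/2}\exp\sum_j\alpha_j(x/r)^{2j-1},
\end{equation}
where $A'_r$ is $A_r$ with $\hbar$ replaced by $\hbar y/\nu$. The class $\alpha_0$ vanishes modulo $H^{>2}$. So $\gamma_r\in1+\lambda^{-1}\cc[D,\mu][[\lambda^{-1}]]$, and its component $\gamma_r^0$ in $H^0$ is $1$ modulo $\mu$.

For $\Phi=F^L$, $F_Y$ or $G$, define $\Phi^\sharp$ from $\log(U\exp\Phi)$ as follows. Substitute
\begin{gather*}
\hbar\mapsto\lambda\nu\hbar,\qquad Q^\beta\mapsto\nu^{-D\cdot\beta}Q^\beta,\\
\check v(u)\mapsto\rho\,\check v(u+\mu\log\gamma_1^0),\qquad c_{h,\beta}\mapsto u_{h,\beta}\,c_{h,\beta},
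\end{gather*}
and discard the unstable terms. Here $\rho=\sqrt{-1}\,\lambda(1-\mu/\lambda)^{1/2}$, so that $\rho^2=\lambda\nu$. The unit $u_{h,\beta}\in1+\mu\lambda^{-1}\cc[\mu][[\lambda^{-1}]]$ is defined by
\begin{equation}\label{e:u}
u_{h,\beta}\,(\lambda\nu)^{h-1}\nu^{-d}(\gamma_1^0)^{-d-2s}(\gamma_2^0)^s\,e^{-\mu\int_\beta\log\gamma_1}=(-1)^{h-1-d}\Bigl(\lambda-\frac\mu2\Bigr)^s .
\end{equation}

\begin{lemma}\label{l:2}
\begin{enumerate}
\item A correlator of $\Phi^\sharp$ of type $(g,\beta,\ell)$ is $(\lambda\nu)^{g-1}\nu^{-D\cdot\beta}\rho^\ell$ times a power series in $\lambda^{-1}$. The constant term is the same correlator of $\Phi$. Every coefficient is a polynomial in $\mu$, the $c$'s, the correlators of $\Phi$ of genus $\le g$ and degree $\le\deg\beta$, and their derivatives in the $c$'s. The derivatives do not occur at $\mu=0$.
\item $(F^L)^\sharp$ is the potential of $X$ twisted by $e_\mu(L)/e_\lambda(\so)e_\nu(L)$.
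\item $F_Y^\sharp|_{\mu=0}$ is the potential of $Y$ twisted by $1/e_\lambda(\so)e_{-\lambda}(L)$, evaluated at $\iota^*t+\sqrt{-1}\,\lambda v$.
\item $G^\sharp$ is the graph sum of \S\ref{ss:graph} with three changes. The ordinary vertices come from $(F^L)^\sharp$. The insertion \eqref{e:edge} is multiplied by $\lambda y$. The constant $c_{h,\beta}$ is multiplied by the right side of \eqref{e:u}.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the form of $U$ and of the substitutions. Part (2) is the quoted theorem.

For (3), all the $\alpha_j$ are divisible by $D$ at $\mu=0$. We have $DV=0$ and $D\Delta_Y=(\iota\times\iota)^*\Delta_X$. So the operator for $Y$ differentiates only along $\iota^*H$, and acts on $F_Y$ as $U|_{\mu=0}$ does.

For (4), move $U$ past the exponential in \eqref{e:G} by means of \eqref{e:conj}. After the rescaling of $\hbar$, the derivative term of $A_r$ has acquired the factor $\lambda y$. The factor $\gamma_1$ changes $\K_1$ by a constant. It shifts the upper limit in $\K_V$ by $-\mu\log\gamma_1^0$. The substitution for $\check v$ undoes this shift, up to an unstable term, and $\rho^2$ cancels the rescaling of $\hbar^{-1}$. The factors acquired by $\K_{h,\beta}$ are those in \eqref{e:u}.
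\end{proof}

\subsection{A graph sum}
Fix $g$ and $\beta\ne0$. Consider connected bipartite graphs with white and black vertices. Each vertex has a genus, a class and legs, and each edge has a degree $k\ge1$. The total genus, counting loops, is $g$, and the total class is $\beta$. We also require
\begin{equation}\label{e:bal}
\sum_{\text{edges}}k=\sum_{\text{black vertices }b}D\cdot\beta_b .
\end{equation}
Let $\W_{g,\beta}[\Phi]$ be the sum over these graphs, weighted by $1/|\mathrm{Aut}|$, with the following contributions.

A stable white vertex contributes a correlator of $\Phi^\sharp$, with $t$ or $v$ on its legs. A stable black vertex contributes an invariant of $X$ twisted by $1/e_{-\nu}(L^{-1})$, with $t$ on its legs. An edge of degree $k$ inserts
\begin{equation}\label{e:Ck}
C_k\sum_i\frac{\phi_i}{y/k-\psi}\otimes\frac{\phi^i}{-y/k-\psi},\qquad
C_k=\frac{(-1)^{k-1}\lambda}k\prod_{j=1}^{k-1}\frac{\lambda+jy/k}{(jy/k)^2},
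\end{equation}
with the first factor at its white end. Unstable vertices have genus and class zero, and are evaluated by the usual rules
\begin{equation}\label{e:unst}
\Bigl\la\frac\alpha{w-\psi}\Bigr\ra=\int_X\eta\,w\,\alpha,\qquad
\Bigl\la\frac\alpha{w-\psi},\gamma(\psi)\Bigr\ra=\int_X\eta\,\alpha\,\gamma(-w).
\end{equation}
Here $\gamma$ is $t$ or the insertion of a second edge. The factor $\eta$ is $x/\lambda y$ at a white vertex and $-1/y$ at a black one. None of these ingredients, apart from $\Phi^\sharp$, has a pole at $\mu=0$. Finally put
\[
R_{g,\beta}=\sum_N\frac{(-1)^g}{N!}\int_{[\mbar_{g,N}(X,\beta)]^{\vir}}c_g(\mathbb E)\prod_j\ev_j^*t(\psi_j).
\]

\begin{proposition}\label{p:1}
Neither $\W_{g,\beta}[F_Y]|_{\mu=0}-R_{g,\beta}/\lambda$ nor $\W_{g,\beta}[G]-R_{g,\beta}/\lambda$ contains a negative power of $\lambda$.
\end{proposition}

\begin{proof}
\textbf{I.} (\emph{The hypersurface}, after \cite{FL1,FL2}.) Here $\mu=0$. Let $\mathfrak X$ be the blow-up of $X\times\pp^1$ along $Y\times0$, with $\cc^*$ acting on $T_0\pp^1$ with weight $\lambda$. There are three fixed loci:
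\begin{itemize}
\item a copy $Y_0$ of $Y$, with normal classes $\lambda$ and $y$;
\item the strict transform $X_0$ of $X\times0$, with normal class $-y$;
\item the fibre $X_\infty$, with normal class $-\lambda$.
\end{itemize}
Take the stable maps to $\mathfrak X$ whose class lies over $\beta$ and has degree zero on $X_0$ and $X_\infty$. Lift $t$ by pull-back. Lift $v$ by pulling $\sqrt{-1}\,v$ back to the exceptional divisor and pushing it forward. This lift restricts to $\sqrt{-1}\,\lambda v$ on $Y_0$, and to zero on $X_0$ and $X_\infty$. The resulting equivariant invariants are polynomials in $\lambda$.

Apply virtual localization \cite{GP}. The maps to $X_\infty$ contribute a polynomial minus $R_{g,\beta}/\lambda$. The other fixed loci are indexed by our graphs, with white vertices in $Y_0$ and black ones in $X_0$. Condition \eqref{e:bal} says that the degree on $X_0$ is zero.

An edge covers a fibre of the exceptional divisor. Along this fibre $T_{\mathfrak X}$ has graded pieces $\so(2)$, $\so(-1)$ and $T_Y$. The first two, the automorphisms, and the node factors $\lambda y$ and $-y$ give $C_k$. The edges are parametrized by $Y$, and the identities
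\[
(\mathrm{id}\times\iota)_*\Delta_Y=(\iota\times\mathrm{id})^*\Delta_X,\qquad\int_Y\iota^*\alpha=\int_XD\alpha
\]
put the gluing in the form \eqref{e:Ck}, \eqref{e:unst}. A leg $v$ at an unstable vertex contributes zero, because $\iota_*(v\,\iota^*\alpha)=0$. By Lemma~\ref{l:2}(3), these loci contribute $\W_{g,\beta}[F_Y]|_{\mu=0}$.

\smallskip
\textbf{II.} (\emph{The series $G$.}) Replace each stable white vertex by its expansion from Lemma~\ref{l:2}(4). We obtain graphs with black, ordinary white and special vertices. An edge of degree $k$ may now end on a leg of a special vertex. That leg turns the insertion $\alpha/(y/k-\psi)$ into
\begin{equation}\label{e:leg}
\frac{r\,\alpha}{x\,(x/r-y/k)} .
\end{equation}
By \eqref{e:unst}, the same value results if the edge ends on an unstable white vertex which is joined to the special vertex by a special edge. We adopt this description. Each graph then contributes a rational function of $\lambda$ and $\mu$. We examine the poles of the sum.

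\emph{There is no pole along $\nu=0$.} Let $W=\pp(\so\oplus L)\to X$, with its two sections $Z$ and $X_0$. Let $\cc^*$ act so that their normal classes are $y=D+\nu$ and $-y$. The equivariant class $[Z]$ restricts to $y$ on $Z$ and to $0$ on $X_0$. Consider the equivariant invariants of $W$ twisted by $e_\lambda(\so(Z))/e_\lambda(\so)$, with insertions $t(\psi)$ and
\begin{equation}\label{e:ins}
\frac{r\lambda\,[Z]\,\phi_i}{([Z]+\lambda)^2\bigl(([Z]+\lambda)/r+\psi\bigr)} .
\end{equation}
Expand them in $\lambda^{-1}$ with $\nu$ fixed. The coefficients are equivariant integrals over proper moduli spaces, so they are polynomials in $\nu$.

Now localize. The vertices in $Z$ are those of Lemma~\ref{l:2}(2). On $X_0$ the twisting class is $1$, so the vertices there are our black vertices. The node factors are $\eta^{-1}$. An edge of degree $k$ contributes
\[
\frac1k\cdot\frac{\prod_{j=1}^k(\lambda+jy/k)}{(-1)^k(k!)^2(y/k)^{2k}}\cdot\frac{\lambda y}x\cdot(-y)=C_k .
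\]
The class \eqref{e:ins} vanishes on $X_0$, and on $Z$ it is $\lambda y$ times \eqref{e:edge}.

So each of these invariants is the expansion of a sum over graphs with black and ordinary white vertices. That sum is a rational function whose denominator is a product of linear forms in $\lambda,\nu$. It has no pole along $\nu=0$, for the leading coefficient of such a pole would have a nonzero expansion in $\lambda^{-1}$.

Cut every graph of $\W_{g,\beta}[G]$ along its special edges. Group the pieces by their genus, markings and class in $W$. This writes $\W_{g,\beta}[G]$ as a finite sum of products of the above invariants, with coefficients in $\cc[\lambda,\mu^{\pm1},c]$ coming from the special vertices. Hence it has no pole along $\nu=0$.

\emph{The denominators in \eqref{e:leg} cancel.} An edge has one white end, so it carries at most one of them. We have
\[
\frac xr-\frac yk=\frac1r\Bigl(\lambda+\frac{(k-r)y}k\Bigr).
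\]
For $k\ge r$ this divides $C_k$. The remaining case is $k=1$, $r=2$. Only the component $A_2^0$ is used, so the denominator is then $\lambda-\mu/2$. The vertex $\K_{h,\beta}$ has at most $s$ half-edges with $r=2$, and it carries the factor $(\lambda-\mu/2)^s$.

\emph{The polar part at $\lambda=0$ is $R_{g,\beta}/\lambda$.} Each ordinary white vertex, stable or not, has at most a simple pole there. It comes from $1/e_\lambda(\so)$ or from $\eta$. Every edge and every special edge at such a vertex has a factor $\lambda$. If the factor of an edge was spent in the previous step, its white vertex still has a special edge. So a pole survives only for the graph consisting of a single ordinary white vertex. At $\lambda=0$ we have $e_\mu(L)=e_\nu(L)$ and $\lambda/e_\lambda(\so)=(-1)^gc_g(\mathbb E)$. The residue is therefore $R_{g,\beta}$.

All other denominators are powers of $\mu$ and $\nu$. Thus each correlator of $\W_{g,\beta}[G]-R_{g,\beta}/\lambda$ lies in $\cc[\lambda,\mu^{\pm1},c]$.
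\end{proof}

\section{Completion of the proofs}

\subsection{The leading term}
Put $E(g,\beta,\ell)=2g-2-D\cdot\beta+\ell$.

\begin{lemma}\label{l:3}
Let $\beta\ne0$ and $E(g,\beta,\ell)<0$. Suppose that the correlators of $G$ of genus $\le g$ and degree $<\deg\beta$ lie in $\cc[\mu,c]$. Then so do those of type $(g,\beta,\ell)$. If, for given values of the $c$'s, the former agree with those of $F_Y$ at $\mu=0$, then so do the latter.
\end{lemma}

\begin{proof}
Take the coefficient of $\lambda^E$ in $\W_{g,\beta}[\Phi]$. By Lemma~\ref{l:2}(1), the graph with a single white vertex contributes the required correlator of $\Phi$, times a fixed power of $\sqrt{-1}$.

In any other graph, all white vertices have degree $<\deg\beta$. Indeed, otherwise the black vertices would have class zero, and \eqref{e:bal} would leave no edges. So the other graphs contribute a polynomial in $\mu$, the $c$'s, the correlators of lower degree and their derivatives. At $\mu=0$ it is the same polynomial in those correlators for $G$ as for $F_Y$.

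Since $E<0$, Proposition~\ref{p:1} gives the same total, independent of $\mu$, in both cases.
\end{proof}

\subsection{Initial terms and dimension counting}
Put $\Theta=G-F_Y$. When $\ell>0$ we assume $m\ge3$.

\begin{lemma}\label{l:4}
\begin{enumerate}
\item If $\delta(g,\beta,\ell)<0$, or if $\beta=0$ and $g\le1$, the correlators of $\Theta$ of type $(g,\beta,\ell)$ lie in $\mu\,\cc[\mu,c]$.
\item If $(g,\beta)$ is critical, those of type $(g,\beta,0)$ lie in $\cc[\mu,c]$. Modulo $\mu$ they are constant multiples of the unmarked correlator.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compute some correlators with $\beta=0$. In type $(0,0,0)$ there is no special vertex, and $\int_Xx\,\alpha\equiv\int_Y\iota^*\alpha$ modulo $\mu$. In types $(0,0,1)$ and $(1,0,1)$ both $G$ and $F_Y$ vanish. So do the three-point correlators of type $(0,0,3)$. For the three-point correlators of type $(0,0,2)$, the operator $\K_V$ gives $\frac12(v_0,v_0)$ times the $H^0$-component of $t(\mu)$. This agrees with $F_Y$ modulo $\mu$.

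Consider the one-point correlators of type $(1,0,0)$. Write $c_j=c_j(T_X)$ and $\tilde c_j=c_j(T_X-L)$, so that $c_j=\tilde c_j+D\tilde c_{j-1}$ and $\kappa=\tilde c_n-\mu\tilde c_{n-1}$. With $\lambda_1=c_1(\mathbb E)$, the twisted class on $\mbar_{1,1}\times X$ is $(c_n-\lambda_1c_{n-1})\,x/(x-\lambda_1)$. So $F^L$ contributes
\[
\frac1{24}\int_X\Bigl(t_0\Bigl(\frac{c_n}\mu-c_{n-1}\Bigr)+t_1c_n\Bigr).
\]
The operator $\K_1$ contributes
\[
-\frac1{24}\int_X\kappa\,\frac{t(x)}x=\frac1{24}\int_X\Bigl(t_0\Bigl(\tilde c_{n-1}-\frac{c_n}\mu\Bigr)-t_1\tilde c_n\Bigr)+O(\mu).
\]
The sum is $\frac1{24}\int_Y(t_1c_m(T_Y)-t_0c_{m-1}(T_Y))+O(\mu)$, as required.

In every remaining case, either $\delta<0$, or $\delta=\ell=0$. Argue by induction on the number of insertions from $H$. If the exponent $p$ of Lemma~\ref{l:1}(1) is positive, there is nothing to prove. Suppose $p\le0$. If $\delta<0$, some insertion $\psi^a\alpha$ has $a+|\alpha|<1$, and Lemma~\ref{l:1}(2) removes it. If $\delta=\ell=0$ and there is an insertion at all, one has $a+|\alpha|\le1$, and Lemma~\ref{l:1}(2) or (3) removes it. The coefficients in these equations do not involve $\mu$.

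The removal fails only for $\beta=0$, with three points in genus zero or one point in genus one. These cases were computed above. The unmarked correlator of a critical pair has $p=0$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:1} and \ref{t:2}}
Both hypotheses of Theorem~\ref{t:1} give
\[
(c_1(X)-D)\cdot\beta\le\frac{m-3}2\,D\cdot\beta ,
\]
with strict inequality in case (a) for $\beta\ne0$. Suppose $\beta\ne0$ and $E(g,\beta,\ell)\ge0$. Then $D\cdot\beta\le2g-2+\ell$, and so
\[
\delta(g,\beta,\ell)\le\frac{(m-3)\ell}2-\frac{(m-2)\ell}2=-\frac\ell2 ,
\]
again strictly in case (a). If $\delta=0$, we are in case (b) with $\ell=0$. Then $0<D\cdot\beta\le2g-2$, so $(g,\beta)$ is critical. For $\beta=0$ and $g\ge2$ we have $\delta<0$, unless $m=3$ and $\ell=0$, when $(g,0)$ is critical.

Thus every type is covered by Lemma~\ref{l:3} or Lemma~\ref{l:4}. There is no critical pair in case (a). In case (b), the ampleness of $L$ leaves finitely many in each genus. By induction on $\deg\beta$, all correlators of $G$ lie in $\cc[\mu,c]$.

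Let $(h,\beta)$ be critical. The unmarked correlator of $G$ in this genus and class is $c_{h,\beta}$ plus a polynomial in the other $c_{h',\beta'}$. Only those with $h'\le h$, $\deg\beta'\le\deg\beta$ and one inequality strict occur. So there is exactly one choice of the $c$'s for which all these correlators equal those of $F_Y$. With this choice, Lemmas~\ref{l:3} and \ref{l:4} and a second induction on $\deg\beta$ give $G|_{\mu=0}=F_Y$. This proves Theorem~\ref{t:1}.

For Theorem~\ref{t:2}, put $v=0$ and $c=0$, and restrict to $g\le g_0$. Every type with $\beta\ne0$ has $E<0$. Every type with $\beta=0$ has $g\le1$ or $\delta<0$. The same induction applies. \qed

\subsection{Proof of Corollary~\ref{c:1}}
A genus one graph in \S\ref{ss:graph} which contains a vertex $\K_1$ is that vertex with genus zero ordinary vertices attached. At $t=0$ these replace $A_1$ by the value at $z=-x$ of
\[
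J^L(z)=1+\sum_{\beta\ne0,\,i}Q^\beta\,\frac{\phi^i}x\int_{[\mbar_{0,1}(X,\beta)]^{\vir}}\frac{e_\mu(L)\,\ev^*\phi_i}{z(z-\psi)} .
\]
Put $\tau=\mu\tau_0+\tau_2$. The genus zero theorem \cite{L,CG}, in its equivariant form, says that $J^L(z)=e^{-\tau/z}I(z)/I_0$ under the mirror transformation. Every term of $I$ with $\beta\ne0$ contains the factor $x+z$. So $I(-x)=1$, and $\log J^L(-x)=\tau/x-\log I_0$.

Now $\kappa/x=c_n/\mu-\tilde c_{n-1}$ and $\int_X\kappa=\chi(X)-\chi(Y)$. The unmarked genus one terms of $F^L$ do not depend on $\mu$, by homogeneity. Theorem~\ref{t:2} gives the formula. \qed

\subsection{Proof of Theorem~\ref{t:3}}
The use of deformation equivalent scrolls follows the example of Gross and Ruan \cite{Gr}. Let $B$ be an elliptic curve and $\theta$ a line bundle of order two on $B$. Put
\[
X=\pp(\so^{m}\oplus\so),\qquad X'=\pp(\so^m\oplus\theta),\qquad L=\so(4),\quad L'=\so(4).
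\]
The two pairs are joined by the family $\pp(\so^m\oplus M)$, $M\in\mathrm{Pic}^0(B)$. So they have the same cohomology rings, Chern classes and Gromov--Witten invariants.

Let $x_1,\dots,x_m,w$ be the fibre coordinates. Their fourth powers generate $L$ and $L'$. If $\xi=c_1(\so(1))$, then numerically $2K+(n-2)L=(2m-6)\xi$ and $-K-L=(m-3)\xi$. Both are nef.

Choose a smooth quartic $S_0=\{f=0\}\subset\pp^{m-1}$, and let $S=\{w^4=f\}\subset\pp^m$. The same equation defines smooth connected hypersurfaces
\[
Y=B\times S\subset X,\qquad Y'=(\tilde B\times S)/\pm1\subset X'.
\]
Here $\tilde B\to B$ is the double cover given by $\theta$, and $-1$ acts on $S$ by $w\mapsto-w$, with fixed locus $S_0$.

Let $\sigma$ be the class of degree one over $B$ with $\xi\cdot\sigma=0$. A stable map in this class has no nonconstant vertical component. So an unmarked genus one stable map is a section, and it becomes constant on $\tilde B$. The moduli space is thus $S$ for $Y$ and $S_0$ for $Y'$.

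The normal bundle of the section through a point $P$ is $T_PS\otimes\so$ in $Y$, and $(T_PS_0\otimes\so)\oplus\theta$ in $Y'$. Since $\theta$ has no cohomology, both moduli spaces are smooth, with obstruction bundle the tangent bundle. The two invariants are $\chi(S)$ and $\chi(S_0)$. Finally,
\[
\chi(S)=4m-3\chi(S_0),\qquad\chi(S_0)=m+\frac{(-3)^m-1}4 .
\]
The invariants differ by $1-(-3)^m\ne0$. \qed

\end{document}
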